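\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{shuffle}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\sh}{\mathbin{\shuffle}}
\newcommand{\fH}{\mathfrak{H}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Li}{Li}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ilp}{\boldsymbol{p}}
\newcommand{\hcA}{\widehat{\mathcal{A}}}
\newcommand{\hcS}{\widehat{\mathcal{S}}}
\newcommand{\hcRS}{\widehat{\mathcal{RS}}}
\newcommand{\emp}{\varnothing}
\newcommand{\shift}{\mathrm{shift}}
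\newcommand{\ep}{\varepsilon}
\newcommand{\jump}[1]{[\![#1]\!]}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title[Relations among $(s,t)$-adic symmetric multiple zeta values]{Short proofs of the relations among $(s,t)$-adic symmetric multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M32}
\keywords{multiple zeta values, $(s,t)$-adic symmetric multiple zeta values, cyclic sum formula, duality}
\allowdisplaybreaks

\begin{document}
\begin{abstract}
Hirose and Kawamura proved the double shuffle relations, a duality and a cyclic sum formula for $(s,t)$-adic symmetric multiple zeta values. We give short proofs of these results, including their refinements before reduction modulo $\zeta(2)$. The cyclic sum formula follows from one partial fraction identity and a finite double sum that telescopes in each variable. The duality is complex conjugation of an integral over a circle. Neither the classical cyclic sum formula nor Drinfel'd's associator relations are used.
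\end{abstract}
\maketitle

\section{Introduction}
By an \emph{index} we mean a tuple $\bk=(k_1,\ldots,k_r)$ of positive integers, possibly the empty tuple $\emp$. Its \emph{depth} is $\dep(\bk)\coloneqq r$, its \emph{weight} is $\wt(\bk)\coloneqq k_1+\cdots+k_r$, and it is \emph{admissible} unless it ends in $1$. We write $(\bk,\bl)$ for concatenation, $\{1\}^m$ for a string of $m$ ones, and, for $\bn\in\bbZ_{\ge0}^r$,
\begin{gather*}
\bk_{[i]}\coloneqq(k_1,\ldots,k_i),\qquad \bk^{[i]}\coloneqq(k_{i+1},\ldots,k_r),\qquad \overleftarrow{\bk}\coloneqq(k_r,\ldots,k_1),\\
\bk\oplus\bn\coloneqq(k_1+n_1,\ldots,k_r+n_r),\qquad b\binom{\bk}{\bn}\coloneqq\prod_{i=1}^r\binom{k_i+n_i-1}{n_i}.
\end{gather*}
Let $\cZ$ be the $\bbQ$-algebra spanned by the \emph{multiple zeta values}
\[\zeta(\bk)\coloneqq\sum_{0<n_1<\cdots<n_r}\frac1{n_1^{k_1}\cdots n_r^{k_r}}\qquad(\bk\text{ admissible}),\]
where $\zeta(\emp)=1$. From the regularized polynomials $\zeta^\bullet(\bk;T)$, $\bullet\in\{\ast,\sh\}$, of Ihara--Kaneko--Zagier \cite{ikz06}, one forms the following elements of $\cZ[T]\jump{t}$ and $\cZ[T_1,T_2]\jump{s,t}$:
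\begin{align*}
\zeta^{t,\bullet}_{\shift}(\bk;T)&\coloneqq\sum_{\bn\in\bbZ_{\ge0}^{r}}b\binom{\bk}{\bn}\zeta^\bullet(\bk\oplus\bn;T)(-t)^{\wt(\bn)},\\
\zeta^{s,t,\bullet}_{\hcS}(\bk;T_1,T_2)&\coloneqq\sum_{\bk=(\ba,\bb)}(-1)^{\wt(\bb)}\zeta^{s,\bullet}_{\shift}(\ba;T_1)\,\zeta^{-t,\bullet}_{\shift}(\overleftarrow{\bb};T_2).
\end{align*}

\begin{Def}[Hirose--Kawamura \cite{hk}]\label{def:smzv}
The \emph{$(s,t)$-adic symmetric multiple zeta value} (SMZV) $\zeta^{s,t}_{\hcS}(\bk)$ is the image of $\zeta^{s,t,\bullet}_{\hcS}(\bk;T,T)$ in $(\cZ/\zeta(2)\cZ)\jump{s,t}$.
\end{Def}

The choices of $\bullet$ and $T$ do not matter (Proposition \ref{prop:independence}). At $s=t=0$ this is the SMZV of Kaneko--Zagier \cite{kz}. At $s=0$ it is the $t$-adic SMZV of Jarossay \cite{jarossay}, Hirose--Murahara--Ono \cite{hmo21} and Ono--Seki--Yamamoto \cite{osy21}.

For a function $f$ on indices and $\tau\in\bbQ$, put $f^\tau(\bk)\coloneqq\sum_{\bl}\tau^{\dep(\bk)-\dep(\bl)}f(\bl)$, where $\bl$ runs over the indices obtained by turning any subset of the commas of $\bk$ into plus signs. Thus $f^0=f$, and $f^\star\coloneqq f^1$ is the star version of $f$. A non-empty index can be written uniquely as $(1\,\square\,1\,\square\cdots\square\,1)$, each box being a comma or a plus sign. Switching every box gives the dual index $\bk^\vee$. We reprove the four main theorems of \cite{hk}, in which $\ast$ and $\sh_s$ are the products recalled in Section \ref{sec:preliminaries}.

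\begin{Thm}[$(s,t)$-adic harmonic relation]\label{thm:harmonic}
Any two indices $\bk,\bl$ satisfy
\[\zeta^{s,t}_{\hcS}(\bk\ast\bl)=\zeta^{s,t}_{\hcS}(\bk)\zeta^{s,t}_{\hcS}(\bl).\]
\end{Thm}

\begin{Thm}[$(s,t)$-adic shuffle relation]\label{thm:shuffle}
Any two indices $\bk,\bl$ satisfy
\[\zeta^{s,t}_{\hcS}(\bl\sh_s\bk)=(-1)^{\wt(\bl)}\sum_{\bn\in\bbZ_{\ge0}^{\dep(\bl)}}b\binom{\bl}{\bn}\zeta^{s,t}_{\hcS}(\bk,\overleftarrow{\bl\oplus\bn})t^{\wt(\bn)}.\]
\end{Thm}

\begin{Thm}[$(s,t)$-adic duality]\label{thm:duality}
If $\bk\ne\emp$, then
\[\sum_{m,n\ge0}\zeta^{s,t,\star}_{\hcS}(\{1\}^m,\bk,\{1\}^n)s^mt^n=-\sum_{m,n\ge0}\zeta^{s,t,\star}_{\hcS}(\{1\}^m,\bk^\vee,\{1\}^n)s^mt^n.\]
\end{Thm}

\begin{Thm}[$(s,t)$-adic cyclic sum formula]\label{thm:csf}
If $\bk=(k_1,\ldots,k_r)$ has weight $k>r$, then
\begin{multline*}
\sum_{i=1}^r\sum_{j=0}^{k_i-1}\zeta^{s,t,\star}_{\hcS}(j+1,\bk^{[i]},\bk_{[i-1]},k_i-j)\\
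=k\zeta^{s,t,\star}_{\hcS}(k+1)+\sum_{i=1}^r\sum_{j\ge0}\Bigl(\zeta^{s,t,\star}_{\hcS}(j+1,\bk^{[i]},\bk_{[i]})t^j+\zeta^{s,t,\star}_{\hcS}(\bk^{[i]},\bk_{[i]},j+1)s^j\Bigr).
\end{multline*}
\end{Thm}

Each theorem is proved below in the refined form given in \cite[Theorems 3.2, 4.1, 5.6 and 6.10]{hk}, which holds before reduction modulo $\zeta(2)$.

\begin{Rem}
We cite \cite{hk} by the numbering of its arXiv version. Theorems \ref{thm:shuffle} and \ref{thm:csf} are stated as they are proved there, in Theorems 4.1 and 6.1. The introduction of that version misprints them: it interchanges the factors of $\sh_s$, interchanges $s^j$ and $t^j$, and omits the coefficient $k$.
\end{Rem}

The largest simplification concerns Theorem \ref{thm:csf}. The proof in \cite{hk}, like that of the case $s=0$ in \cite{hmo21}, starts from the cyclic sum formula of Ohno--Wakabayashi \cite{ow06}. It derives a shifted version, evaluates the remaining products in five lemmas involving the antipode and both regularizations, and then treats $\tau\neq1$ by a further argument. The case $s=0$ was also obtained from $q$-analogues by Takeyama--Tasaka \cite{tt23}, and the case $s=t=0$ from Stokes' theorem by Hirose--Sato \cite[Example 1.1]{hs26}. We work instead with sums over the finite ordered set
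\[s+1\prec\cdots\prec s+M\prec t-N\prec\cdots\prec t-1\]
and never split them into products. The formula, for all $\tau$ at once, then reduces to telescoping one double sum in two ways (Lemma \ref{lem:kernel}). For Theorem \ref{thm:duality}, the proof in \cite{hk} rests on Drinfel'd's $2$-cycle and $3$-cycle relations. We integrate over the circle $|1-z|=1$, on which the forms attached to a comma and to a plus sign are complex conjugates.

Several ingredients come from earlier work. The order $\prec$ is Kontsevich's. The truncated sums with $s=0$, and their use for the harmonic relation, are due to Ono--Seki--Yamamoto \cite{osy21}; for two shift parameters see also Komori \cite{komori21}. Proving cyclic sum formulas by partial fractions goes back to Hoffman--Ohno \cite{ho03} and \cite{ow06}, and finite versions were given by Kawasaki--Oyama \cite{ko20} and Kawasaki \cite{kawasaki19}. For $s=t=0$, the loop integral and its evaluation are due to Hirose \cite{hirose20}. He derives the duality from the map $z\mapsto z/(z-1)$, which restricts to complex conjugation on our circle. The circular path also appears in \cite{hs26}. The proof of Theorem \ref{thm:shuffle} in \cite{hk} is already short. We only condense it and make it self-contained, using a variant of a word identity from \cite{hirose20}.

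Section \ref{sec:preliminaries} lists the standard facts on regularization that we quote and introduces the truncated sums. The four theorems are proved in order in Sections \ref{sec:harmonic}--\ref{sec:csf}, without using any result of \cite{hk}. Section \ref{sec:finite} records a consequence for finite multiple zeta values.

\section{Preliminaries}\label{sec:preliminaries}
Unless stated otherwise, linear maps, integrals, limits, estimates and complex conjugation are applied to power series in $s,t$ coefficient by coefficient. The letter $J$ denotes an exponent that may depend on the index and on the coefficient.

\subsection{Algebraic formulation and regularization}
Identify $\bk$ with the word $e_{\bk}\coloneqq e_1e_0^{k_1-1}\cdots e_1e_0^{k_r-1}$ in $\fH\coloneqq\bbQ\langle e_0,e_1\rangle$, and extend functions of indices linearly. The \emph{harmonic product} has unit $\emp$ and satisfies
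\begin{equation}\label{eq:harmonic}
(\bk,k)\ast(\bl,l)=(\bk\ast(\bl,l),k)+((\bk,k)\ast\bl,l)+(\bk\ast\bl,k+l).
\end{equation}
The \emph{shuffle product} $u\sh v$ of two words is the sum of all their interleavings. Its shifted version is
\[u\sh_s v\coloneqq E_s^{-1}(u\sh E_sv),\qquad E_s\coloneqq(1-se_0)^{-1}.\]
(In \cite{hk}, $\bk$ corresponds to $(-1)^{\dep(\bk)}e_{\bk}$. The resulting products of indices are the same.)

The map $\bk\mapsto\zeta^\bullet(\bk;T)\in\cZ[T]$ is the unique $\bullet$-multiplicative extension of $\zeta$ sending $(1)$ to $T$. Moreover, $\zeta^{\sh}(\,\cdot\,;0)$ extends to a $\sh$-homomorphism $Z\colon\fH\to\bbR$ with $Z(e_0)=0$; see \cite{ikz06} and \cite[Theorem 6.1]{reutenauer93}. Let $\gamma$ be Euler's constant and $\Gamma_0(X)\coloneqq\exp\bigl(\sum_{k\ge2}\zeta(k)X^k/k\bigr)$, so that $\Gamma_0(X)\Gamma_0(-X)=\pi X/\sin\pi X$.

\begin{Thm}[{Ihara--Kaneko--Zagier \cite[Theorem 1 and its proof, Corollary 5]{ikz06}}]\label{thm:ikz}
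Let $\bk=(k_1,\ldots,k_r)$ be a non-empty index.
\begin{enumerate}[\rm(1)]
\item As $N\to\infty$ and $\delta\to+0$,
\begin{align*}
\sum_{0<n_1<\cdots<n_r\le N}\frac1{n_1^{k_1}\cdots n_r^{k_r}}&=\zeta^\ast(\bk;\log N+\gamma)+O(N^{-1}\log^JN),\\
\sum_{0<n_1<\cdots<n_r}\frac{(1-\delta)^{n_r}}{n_1^{k_1}\cdots n_r^{k_r}}&=\zeta^{\sh}(\bk;-\log\delta)+O(\delta\,|\log\delta|^J).
\end{align*}
\item $\zeta^{\sh}(\bk;T)=\Gamma_0(-d/dT)\,\zeta^\ast(\bk;T)$.
\item The derivative of $\zeta^\bullet(\bk;T)$ is $\zeta^\bullet(\bk_{[r-1]};T)$ if $k_r=1$, and $0$ otherwise.
\end{enumerate}
\end{Thm}

\subsection{Well-definedness of $(s,t)$-adic SMZVs}
Write $\partial\coloneqq\partial/\partial T_1$. The next statement recasts \cite[Proposition 2.11]{hk} in terms of this operator.

\begin{Prop}\label{prop:independence}
The series $\zeta^{s,t,\bullet}_{\hcS}(\bk;T_1,T_2)$ depends on $T_1,T_2$ only through $T_1-T_2$, and
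\begin{equation}\label{eq:comparison}
\zeta^{s,t,\sh}_{\hcS}(\bk;T_1,T_2)=\frac{\pi\partial}{\sin\pi\partial}\,\zeta^{s,t,\ast}_{\hcS}(\bk;T_1,T_2).
\end{equation}
Consequently, Definition \ref{def:smzv} depends on neither $T$ nor $\bullet$.
\end{Prop}

\begin{proof}
Theorem \ref{thm:ikz} (3) also holds for the shifted values, because $\bk\oplus\bn$ ends in $1$ exactly when $k_r=1$ and $n_r=0$. Hence
\begin{equation}\label{eq:derivative}
\partial^q\zeta^{s,t,\bullet}_{\hcS}(\bk;T_1,T_2)=\sum_{\bk=(\ba,\{1\}^q,\bb)}(-1)^{\wt(\bb)}\zeta^{s,\bullet}_{\shift}(\ba;T_1)\,\zeta^{-t,\bullet}_{\shift}(\overleftarrow{\bb};T_2).
\end{equation}
Differentiating once in $T_2$ gives the negative of the case $q=1$, which proves the first claim. Theorem \ref{thm:ikz} (2), applied in both variables, now gives the operator $\Gamma_0(-\partial)\Gamma_0(\partial)$ of \eqref{eq:comparison}. This operator is congruent to $1$ modulo $\pi^2=6\zeta(2)$.
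\end{proof}

\subsection{Truncated sums}
For positive integers $M\ge N$, let $\Omega=\Omega_+\sqcup\Omega_-$ be the totally ordered set
\[\underbrace{s+1\prec s+2\prec\cdots\prec s+M}_{\Omega_+}\prec\underbrace{t-N\prec\cdots\prec t-2\prec t-1}_{\Omega_-},\]
and put
\[\zeta_\Omega(\bk)\coloneqq\sum_{x_1\prec\cdots\prec x_r\text{ in }\Omega}\frac1{x_1^{k_1}\cdots x_r^{k_r}}\in\bbQ\jump{s,t}.\]

\begin{Lem}\label{lem:transfer}
Let $P(f)$ be a power series in $s,t$, each coefficient of which is a polynomial over $\bbQ$ in finitely many symbols $f(\bk)$. Suppose that, for every positive integer $c$, we have $P(\zeta_\Omega)\to0$ as $N\to\infty$ with $M=cN$. Then $P\bigl(\zeta^{s,t,\ast}_{\hcS}(\,\cdot\,;T_1,T_2)\bigr)=0$.
\end{Lem}

\begin{proof}
Cut each chain into its parts in $\Omega_+$ and $\Omega_-$, and expand $(s+n)^{-k}$ and $(t-n)^{-k}=(-1)^k(n-t)^{-k}$ by the binomial theorem. With $T=\log N+\gamma$, Theorem \ref{thm:ikz} (1) gives
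\[\zeta_\Omega(\bk)=\zeta^{s,t,\ast}_{\hcS}(\bk;T+\log c,T)+O(N^{-1}\log^JN).\]
So each coefficient $Q\in\bbR[T_1,T_2]$ of the series in the conclusion satisfies $Q(T+\log c,T)\to0$ as $N\to\infty$. Thus the polynomial $Q$ vanishes on the infinitely many lines $T_1-T_2=\log c$, and $Q=0$.
\end{proof}

\section{$(s,t)$-adic harmonic relation}\label{sec:harmonic}
\begin{Thm}\label{thm:general_harmonic}
Any two indices $\bk,\bl$ satisfy
\[\zeta^{s,t,\ast}_{\hcS}(\bk\ast\bl;T_1,T_2)=\zeta^{s,t,\ast}_{\hcS}(\bk;T_1,T_2)\,\zeta^{s,t,\ast}_{\hcS}(\bl;T_1,T_2).\]
\end{Thm}

\begin{proof}
Comparing the last entries of two chains in $\Omega$ reproduces the recursion \eqref{eq:harmonic}. Hence $\zeta_\Omega(\bk\ast\bl)=\zeta_\Omega(\bk)\zeta_\Omega(\bl)$, and Lemma \ref{lem:transfer} applies.
\end{proof}

Theorem \ref{thm:harmonic} is the case $T_1=T_2$, reduced modulo $\zeta(2)$.

\section{$(s,t)$-adic shuffle relation}\label{sec:shuffle}
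Let $\sigma_s$ be the substitution $e_j\mapsto e_jE_s$ ($j=0,1$), whose inverse is $\sigma_{-s}$. Directly from the definitions,
\begin{equation}\label{eq:sigma}
\sigma_s(e_{\bk})=\sum_{\bn}b\binom{\bk}{\bn}e_{\bk\oplus\bn}\,s^{\wt(\bn)},\qquad E_s\sh w=E_s\,\sigma_s(w).
\end{equation}
In particular $E_se_{\bk}=E_s\sh\sigma_{-s}(e_{\bk})$. It follows that $e_{\bl}\sh_se_{\bk}=\sigma_s(e_{\bl}\sh\sigma_{-s}(e_{\bk}))$ is a series of indices and, since $Z(E_s)=1$, that
\begin{equation}\label{eq:Zshift}
Z(E_se_{\bk})=\zeta^{s,\sh}_{\shift}(\bk;0).
\end{equation}

\begin{Thm}\label{thm:general_shuffle}
The identity of Theorem \ref{thm:shuffle} holds in $\cZ\jump{s,t}$ with $\zeta^{s,t,\sh}_{\hcS}(\,\cdot\,;0,0)$ in place of $\zeta^{s,t}_{\hcS}$.
\end{Thm}

\begin{proof}
Let $\ep$ reverse a word and change the sign of each letter. It respects $\sh$, and for a non-empty word $y$,
\begin{equation}\label{eq:antipode}
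\sum_{y=y_1y_2}y_1\sh\ep(y_2)=0,
\end{equation}
since the sum telescopes when each shuffle is split according to its last letter. Define a linear map $L$ on words by $L(x)\coloneqq\sum_{x=x_1e_1x_2}Z(x_1)Z(\ep(x_2))$. By \eqref{eq:Zshift},
\begin{equation}\label{eq:L}
\zeta^{s,t,\sh}_{\hcS}(\bk;0,0)=L(E_se_{\bk}e_1E_t).
\end{equation}
For non-empty words $x,y$ we have $L(x\sh y)=0$. Indeed, the terms whose distinguished letter $e_1$ comes from $x$ add up to $L(x)\sum_{y=y_1y_2}Z(y_1\sh\ep(y_2))=0$, and the same holds with $x,y$ exchanged. Next, for words $u,v,w$, \eqref{eq:antipode} gives
\[\sum_{v=v'v''}v'\sh\bigl(ue_1(\ep(v'')\sh w)\bigr)=\sum_{v=v_1v_2v''}(v_1\sh u)\,e_1\,(v_2\sh\ep(v'')\sh w)=(v\sh u)e_1w.\]
When $L$ is applied to the left-hand side, only the term with $v'$ empty survives. Taking $(u,v,w)=(E_se_{\bk},e_{\bl},E_t)$, we get
\[\zeta^{s,t,\sh}_{\hcS}(\bl\sh_s\bk;0,0)=L\bigl((e_{\bl}\sh E_se_{\bk})e_1E_t\bigr)=L\bigl(E_se_{\bk}e_1(\ep(e_{\bl})\sh E_t)\bigr).\]
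Finally $e_1(\ep(e_{\bl})\sh E_t)=\sigma_t(e_1\ep(e_{\bl}))=(-1)^{\wt(\bl)}\sigma_t(e_{\overleftarrow{\bl}})e_1E_t$, so \eqref{eq:sigma} and \eqref{eq:L} give the claim.
\end{proof}

Reduction modulo $\zeta(2)$ gives Theorem \ref{thm:shuffle}.

\section{$(s,t)$-adic duality}\label{sec:duality}
The \emph{refined} $(s,t)$-adic SMZV is
\[\zeta^{s,t}_{\hcRS}(\bk)\coloneqq e^{-(s+t)\pi i/2}\,\zeta^{s,t,\ast}_{\hcS}(\bk;\pi i/2,-\pi i/2).\]
Its real part consists of the terms with an even power of $\pi i$. It therefore lies in $\cZ\jump{s,t}$ and reduces to $\zeta^{s,t}_{\hcS}(\bk)$ modulo $\zeta(2)$.

Let $\omega_0\coloneqq dz/z$, $\omega_1\coloneqq dz/(1-z)$ and $z^s\coloneqq\exp(s\log z)$, with the principal logarithm. For a non-empty index $\bk=(1\,\square\cdots\square\,1)$, let $\omega(\bk)$ be the word with $\omega_0$ for each plus sign and $\omega_1$ for each comma. In an iterated integral the leftmost form is integrated first. Let $C$ be the clockwise circle
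\[z=1-e^{-i\theta}=2\sin(\theta/2)\,e^{i(\pi-\theta)/2}\qquad(0<\theta<2\pi).\]
The integrals over $C$ in the next proposition converge absolutely: at $z=0$ the two outer forms have only logarithmic singularities, and the inner ones have at most simple poles.

\begin{Prop}\label{prop:integral}
If $\bk\neq\emp$, then
\[\int_C(z^s\omega_1)\,\omega(\bk)\,(z^{-t}\omega_1)=2\pi i\,\zeta^{s,t,\ast}_{\hcS}(\bk;\pi i/2,-\pi i/2).\]
\end{Prop}

\begin{proof}
Integrating all forms but the last yields the analytic continuation of
\[\Li^s_{\bk}(z)\coloneqq\sum_{0<n_1<\cdots<n_r}\frac{z^{n_r+s}}{(n_1+s)^{k_1}\cdots(n_r+s)^{k_r}},\]
each branch of which is $O(|\log z|^J)$ as $z\to0$ in the right half-plane. By Cauchy's theorem we may therefore replace $C$ by $\ell\,C_\delta\,\ell^{-1}$, where $\ell$ is the segment from $0$ to $1-\delta$ and $C_\delta$ is the circle $z=1-\delta e^{-i\theta}$. Split the domain of integration according to which forms are integrated over each of these three pieces.

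The terms with no form on $C_\delta$ add up to the integral over $\ell\,\ell^{-1}$, which is $0$. On $C_\delta$ we have $\omega_1=i\,d\theta$, $\omega_0=O(\delta)\,d\theta$ and $z^s,z^{-t}=1+O(\delta)$. The integrals over $\ell^{\pm1}$ are $O(T^J)$, where $T=-\log\delta$. Up to $O(\delta T^J)$, there remain only the terms with $q+1\ge1$ consecutive forms $\omega_1$ on $C_\delta$. They correspond to the decompositions $\bk=(\ba,\{1\}^q,\bb)$ and contribute
\[\Li^s_{\ba}(1-\delta)\cdot\frac{(2\pi i)^{q+1}}{(q+1)!}\cdot(-1)^{\wt(\bb)}\Li^{-t}_{\overleftarrow{\bb}}(1-\delta),\]
where $\Li^s_{\emp}=1$. By Theorem \ref{thm:ikz} (1), $\Li^s_{\ba}(1-\delta)=\zeta^{s,\sh}_{\shift}(\ba;T)+O(\delta T^J)$. Now use \eqref{eq:derivative}, whose value at $T_1=T_2=T$ is independent of $T$, and let $\delta\to0$. The integral equals
\begin{equation}\label{eq:monodromy}
\sum_{q\ge0}\frac{(2\pi i)^{q+1}}{(q+1)!}\bigl(\partial^q\zeta^{s,t,\sh}_{\hcS}\bigr)(\bk;0,0).
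\end{equation}
Since $\frac{e^{2\pi i\partial}-1}{\partial}\cdot\frac{\pi\partial}{\sin\pi\partial}=2\pi i\,e^{\pi i\partial}$, and $e^{\pi i\partial}$ translates $T_1$ by $\pi i$, Proposition \ref{prop:independence} completes the proof.
\end{proof}

\begin{Rem}
In \cite{hk}, $\zeta^{s,t}_{\hcRS}(\bk)$ is defined through the coefficients of a product of associators and exponentials. Written out, that definition is $e^{-(s+t)\pi i/2}/(2\pi i)$ times \eqref{eq:monodromy}, so it agrees with ours.
\end{Rem}

\begin{Thm}\label{thm:refined_duality}
For $\bk\neq\emp$, the series $D(\bk)\coloneqq\sum_{m,n\ge0}\zeta^{s,t,\star}_{\hcRS}(\{1\}^m,\bk,\{1\}^n)s^mt^n$ satisfies
\[D(\bk)=-\overline{D(\bk^\vee)}.\]
\end{Thm}

\begin{proof}
On $C$ we have $\omega_1=i\,d\theta$ and $\log z-\log\bar z=i(\pi-\theta)$. Hence
\[\omega_0+\omega_1=d\log\bar z=\overline{\omega}_0.\]
Proposition \ref{prop:integral} therefore holds for star values if $\omega(\bk)$ is replaced by the word $\omega^\star(\bk)$ with $\omega_0$ for each plus sign and $\overline{\omega}_0$ for each comma. These words satisfy
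\[\omega^\star(\bk^\vee)=\overline{\omega^\star(\bk)},\qquad\omega^\star(\{1\}^m,\bk,\{1\}^n)=\overline{\omega}_0^{\,m}\,\omega^\star(\bk)\,\overline{\omega}_0^{\,n}.\]
Using $\int_\phi^\theta\overline{\omega}_0^{\,m}=(\log\bar z(\theta)-\log\bar z(\phi))^m/m!$, we sum the two ends explicitly:
\begin{align*}
F(\theta)&\coloneqq e^{-\pi is/2}\sum_{m\ge0}s^m\int_0^\theta(z^s\omega_1)\,\overline{\omega}_0^{\,m}\\
&=e^{-\pi is/2}\,\bar z^{\,s}\int_0^\theta e^{is(\pi-\phi)}\,i\,d\phi=\frac{e^{\pi is/2}\bar z^{\,s}-e^{-\pi is/2}z^s}{s},\\
G(\theta)&\coloneqq e^{-\pi it/2}\sum_{n\ge0}t^n\int_\theta^{2\pi}\overline{\omega}_0^{\,n}\,(z^{-t}\omega_1)\\
&=e^{-\pi it/2}\,\bar z^{\,-t}\int_\theta^{2\pi}e^{it(\phi-\pi)}\,i\,d\phi=\frac{e^{\pi it/2}\bar z^{\,-t}-e^{-\pi it/2}z^{-t}}{t}.
\end{align*}
By Fubini's theorem, $D(\bk)$ is the iterated integral
\[D(\bk)=-\frac1{2\pi i}\int_C(dF)\,\omega^\star(\bk)\,(dG).\]
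Complex conjugation changes the signs of $F$, $G$ and $2\pi i$, and turns $\omega^\star(\bk)$ into $\omega^\star(\bk^\vee)$.
\end{proof}

Taking real parts and reducing modulo $\zeta(2)$ gives Theorem \ref{thm:duality}.

\section{$(s,t)$-adic cyclic sum formula}\label{sec:csf}
Let $\alpha(\bk)$ be the multiset of the $r$ rotations $(\bk^{[i]},\bk_{[i]})$, $1\le i\le r$. In a sum over $(u,\bm)\in\alpha(\bk)$, the integer $u$ is the first entry of the rotation. We write $(n)\uplus\bl$ (resp.\ $\bl\uplus(n)$) for the result of adding $n$ to the first (resp.\ last) entry of $\bl$.

\begin{Thm}\label{thm:general_csf}
Let $\bk$ have depth $r$ and weight $k>r$, let $\tau\in\bbQ$, and let $f=\zeta^{s,t,\bullet}_{\hcS}(\,\cdot\,;T_1,T_2)$ with $\bullet\in\{\ast,\sh\}$. Then
\begin{equation}\label{eq:csf}
\begin{split}
&\sum_{(u,\bm)\in\alpha(\bk)}\sum_{j=0}^{u-1}f^\tau(j+1,\bm,u-j)-k\tau^rf(k+1)\\
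&\qquad=\sum_{\bl\in\alpha(\bk)}\sum_{j\ge0}\bigl(f^\tau(j+1,\bl)+(1-\tau)f^\tau((j+1)\uplus\bl)\bigr)t^j\\
&\qquad\quad+\sum_{\bl\in\alpha(\bk)}\sum_{j\ge0}\bigl(f^\tau(\bl,j+1)+(1-\tau)f^\tau(\bl\uplus(j+1))\bigr)s^j.
\end{split}
\end{equation}
\end{Thm}

We shall compute the difference of the two sides exactly for $f=\zeta_\Omega$. For this purpose we regard $s,t$ as complex numbers with $|s|,|t|\le1/4$. Put $g(d)\coloneqq1/d$ for $d\ne0$, $g(0)\coloneqq0$, and $H_M\coloneqq\sum_{j=1}^M1/j$. For $a\preceq b$ in $\Omega$, define
\begin{equation}\label{eq:kernel}
K(a,b)\coloneqq\sum_{y\succeq b}\bigl(g(y-a)-g(y-s)\bigr)-\sum_{x\preceq a}\bigl(g(b-x)-g(t-x)\bigr),
\end{equation}
where $x$ and $y$ run through $\Omega$.

\begin{Lem}\label{lem:kernel}
If $a\preceq\xi\preceq b$ in $\Omega$, then $|K(a,b)|\le4|\xi|H_M/N$.
\end{Lem}

\begin{proof}
Consider the double sum
\begin{equation}\label{eq:double}
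\sum_{x\preceq a}\,\sum_{y\succeq b}\bigl(g(y-x)-g(y-x+1)\bigr).
\end{equation}
If $a\in\Omega_+$, it telescopes in $x=s+1,\ldots,a$ to the first sum of \eqref{eq:kernel}. If $b\in\Omega_-$, it telescopes in $y=b,\ldots,t-1$ to the second. So $K(a,b)=0$ when both conditions hold.

Otherwise exactly one of the two variables crosses the gap between $s+M$ and $t-N$, and its telescoping leaves two more boundary terms. If $a=s+m$ and $b\in\Omega_+$, we get
\[K(a,b)=\sum_{x\preceq a}\bigl(g(t-N-x)-g(s+M+1-x)\bigr)=-\sum_{j=1}^m\Bigl(\frac1{N+j+s-t}+\frac1{M+1-j}\Bigr).\]
If $a\in\Omega_-$ and $b=t-m$, we get
\[K(a,b)=\sum_{y\succeq b}\bigl(g(y-t+N+1)-g(y-s-M)\bigr)=\sum_{j=1}^m\Bigl(\frac1{N+1-j}+\frac1{M+j+s-t}\Bigr).\]
The $m$ smallest terms of $H_n$ add up to at most $mH_n/n$. As $M\ge N$, both cases give $|K(a,b)|\le2mH_M/N$. In both cases $\xi$ is $s+n$ or $t-n$ with $n\ge m$, so $m\le2|\xi|$.
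\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general_csf}]
The value $\zeta_\Omega^\tau(\bl)$ is the sum of $\tau^\nu x_1^{-l_1}x_2^{-l_2}\cdots$ over weak chains $x_1\preceq x_2\preceq\cdots$ in $\Omega$, where $\nu$ is the number of $i$ with $x_i=x_{i+1}$. For a function $h(a,b)$, put
\[\langle h\rangle\coloneqq\sum_{\bl\in\alpha(\bk)}\ \sum_{x_1\preceq\cdots\preceq x_r}\frac{\tau^\nu\,h(x_1,x_r)}{x_1^{l_1}\cdots x_r^{l_r}}.\]

Take $f=\zeta_\Omega$ in \eqref{eq:csf}. The double sum on the left runs over weak chains of length $r+1$. To the first entry $x$ and the last entry $y$ of such a chain, apply
\[\sum_{j=0}^{u-1}\frac1{x^{j+1}y^{u-j}}=\frac{g(y-x)}{x^u}-\frac{g(y-x)}{y^u}+\begin{cases}u/x^{u+1}&(x=y),\\0&(x\ne y).\end{cases}\]
The third term occurs only for constant chains and contributes $k\tau^r\zeta_\Omega(k+1)$ in total. In the first term, deleting $y$ leaves a chain with exponents $(u,\bm)$. In the second, deleting $x$ leaves a chain with exponents $(\bm,u)$. Both families of exponents run through $\alpha(\bk)$. Hence the left-hand side of \eqref{eq:csf} is
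\begin{multline*}
\Bigl\langle\tau g(b-a)+\sum_{y\succ b}g(y-a)\Bigr\rangle-\Bigl\langle\tau g(b-a)+\sum_{x\prec a}g(b-x)\Bigr\rangle\\
=\Bigl\langle\sum_{y\succeq b}g(y-a)-\sum_{x\preceq a}g(b-x)\Bigr\rangle.
\end{multline*}
On the right-hand side, the variable with exponent $j+1$ coincides with its neighbor with total weight $\tau+(1-\tau)=1$. Summing the geometric series in $j$, we find that this side is
\[\Bigl\langle\sum_{x\preceq a}\frac1{x-t}+\sum_{y\succeq b}\frac1{y-s}\Bigr\rangle.\]
The difference of the two sides is therefore exactly $\langle K\rangle$.

Since $k>r$, every $\bl\in\alpha(\bk)$ has an entry $l_i\ge2$. Apply Lemma \ref{lem:kernel} with $\xi=x_i$. After $|x_i|$ is cancelled, every variable still has exponent at least $1$ in the denominator. As $|x|\ge3/4$ on $\Omega$, we obtain
\[\langle K\rangle=O\biggl(\frac{H_M}N\Bigl(\sum_{x\in\Omega}\frac1{|x|}\Bigr)^r\biggr)=O\Bigl(\frac{H_M^{r+1}}N\Bigr)\]
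uniformly for $|s|,|t|\le1/4$. By Cauchy's inequalities, each Taylor coefficient of $\langle K\rangle$ tends to $0$ when $M=cN$ and $N\to\infty$. Lemma \ref{lem:transfer} gives \eqref{eq:csf} for $\bullet=\ast$. Since \eqref{eq:csf} is linear in $f$, the case $\bullet=\sh$ follows from \eqref{eq:comparison}.
\end{proof}

The cases $\tau=1$ and $\tau=0$ are the star and non-star formulas \cite[Theorems 6.1 and 6.9]{hk}. Putting $\tau=1$ and $T_1=T_2$ and reducing modulo $\zeta(2)$ gives Theorem \ref{thm:csf}.

\section{Finite analogue}\label{sec:finite}
Let $\hcA\coloneqq\varprojlim_n\bigl(\prod_p\bbZ/p^n\bbZ\big/\bigoplus_p\bbZ/p^n\bbZ\bigr)$, with $p$ ranging over the primes, and let $\ilp\in\hcA$ be the class of $(p)_p$. For $a\in\bbZ$, let $\zeta_{\hcA}(\bk;a)\in\hcA$ be given by the sums
\[\sum_{ap<n_1<\cdots<n_r<(a+1)p}\frac1{n_1^{k_1}\cdots n_r^{k_r}}.\]
These are the finite counterparts of $(s,t)$-adic SMZVs proposed in \cite[Section 7]{hk}, where the two are linked by the refined Kaneko--Zagier conjecture. The computation above applies to them with no conjecture. For $a=0$ it gives the formula of Kawasaki \cite{kawasaki19}.

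\begin{Prop}
The identity of Theorem \ref{thm:csf} holds in $\hcA$ when $\zeta^{s,t}_{\hcS}$, $s$ and $t$ are replaced by $\zeta_{\hcA}(\,\cdot\,;a)$, $a\ilp$ and $(a+1)\ilp$.
\end{Prop}

\begin{proof}
Take $s=ap$, $t=(a+1)p$ and $\Omega=\{s+1,\ldots,t-1\}$ with its usual order. The geometric series in the proof of Theorem \ref{thm:general_csf} converge in $\bbZ_p$, so the two sides again differ by $\langle K\rangle$. This time $\Omega$ has no gap. Hence \eqref{eq:double} telescopes to each of the two sums in \eqref{eq:kernel}, and $K=0$.
\end{proof}

\end{document}
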